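\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\CH}{CH}
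\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\GL}{GL}

\title[The Hodge conjecture and the Franchetta property]
{The Hodge conjecture and the failure of the Franchetta property for varieties of K3 type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family has the Franchetta property if its generically defined cycles are detected by the cohomology of the fibres. We show that the Hodge conjecture forces this property to fail for high powers and Hilbert schemes of the universal elliptic K3 surface. After adding a level structure, it also forces failure for high powers of every locally complete family of polarized varieties of $\mathrm{K3}^{[n]}$-type, and for the family itself when $n\ge396$. The main step is an unconditional theorem on a gap in the Hodge filtration over orthogonal Shimura varieties of even dimension.
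\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Varieties are complex unless a field of definition is named, and Chow groups have rational coefficients. Let $\cX\to B$ be a smooth projective family over a smooth connected variety or Deligne--Mumford stack. Following \cite{FLV1}, we say that it has the \emph{Franchetta property} if every class in $\CH^*(\cX)$ that is homologically trivial on the fibres is rationally trivial on every fibre.

For the universal polarized K3 surface of genus $g$, this means that all generically defined zero-cycles are proportional to the class of Beauville and Voisin \cite{BV}. O'Grady \cite{OG} asked whether this is so. Fu, Laterveer and Vial \cite{FLV1,FLV2} extended the question to hyper-K\"ahler varieties and to relative powers; see also \cite[Conjecture 4.1]{MSY}.

\begin{conj}[Generalized Franchetta conjecture]
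\label{conj:gfc}
The universal family over a moduli stack of polarized K3 surfaces or hyper-K\"ahler varieties has the Franchetta property, and so do its relative powers.
\end{conj}

O'Grady's question has a positive answer in small genus \cite{PSY,FL}. Lu \cite{Lu} proved it whenever the universal surface is rationally connected, which covers $g=22$, and Meng \cite{Meng} deduced the case $g=21$. Several families of hyper-K\"ahler varieties and small powers are treated in \cite{FLV1,FLV2}. These proofs use the special geometry of moduli spaces of small degree. In arbitrary degree the evidence is cohomological. It is due to Bergeron and Li \cite{BL}, whose automorphic methods also apply in the presence of level structures and of lattice polarizations of small rank.

It is therefore natural to ask whether the Franchetta property is a general feature of families of K3 type over large orthogonal Shimura varieties. Our main results say that, if the Hodge conjecture is true, it is not. By a \emph{level cover} of a moduli stack we mean the finite \'etale cover defined by a subgroup of finite index in its monodromy group on $H^2$. The family over such a cover is still locally complete at every point.

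\begin{theorem}
\label{thm:hk}
Assume the Hodge conjecture. Let $\cF$ be any connected component of a moduli stack of polarized varieties of $\mathrm{K3}^{[n]}$-type, $n\ge2$. There is a level cover $\cF'\to\cF$, with universal family $\cX\to\cF'$, such that:
\begin{enumerate}
\item the $66$-th relative power of $\cX$ does not have the Franchetta property;
\item if $n\ge396$, then $\cX\to\cF'$ itself does not have the Franchetta property.
\end{enumerate}
\end{theorem}

For elliptic K3 surfaces no level structure is needed. Let $\cF_{\mathrm{ell}}$ be the moduli stack of elliptic K3 surfaces with a section and irreducible fibres. It has dimension $18$, and its very general member has Picard number two.

\begin{theorem}
\label{thm:elliptic}
Assume the Hodge conjecture, and let $\cS\to\cF_{\mathrm{ell}}$ be the universal family. Its $50$-th relative power carries a homologically trivial class whose restriction to $\CH^{55}(S^{50})$ is non-zero for a very general fibre $S$. The Franchetta property also fails for the relative Hilbert schemes $\cS^{[n]}\to\cF_{\mathrm{ell}}$ with $n\ge275$.
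\end{theorem}

\begin{remark}
These theorems do not decide Conjecture \ref{conj:gfc} as stated, nor O'Grady's original question. They are conditional, the level cover in Theorem \ref{thm:hk} is needed in our construction, and the method requires a base of even dimension, whereas polarized K3 surfaces have $19$ moduli. They do show that an argument for Conjecture \ref{conj:gfc} which works at every level, or for every lattice polarization of rank two, would disprove the Hodge conjecture.
\end{remark}

The Hodge conjecture is used only to produce cycles. The difficulty is to show that a cycle is not supported over any divisor of the base, Noether--Lefschetz or not. This follows from the next result, which is unconditional. Let $Y$ be a neat arithmetic quotient of the period domain of an even lattice of signature $(2,2d)$ containing two hyperbolic planes, with $d\ge2$. Let $\VV$ be the variation of Hodge structure of weight zero given by the traceless tensors whose Young diagram has $d+1$ rows of length $m\ge1$.

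\begin{theorem}
\label{thm:gap}
For every affine variety $Z$ with an \'etale morphism $Z\to Y$,
\[
 F^{d-m}H^{d-1}(Z,\VV)=0,\qquad
 \Gr_F^pH^d(Z,\VV)=0\quad\text{for }d-m<p<d+m.
\]
\end{theorem}

To prove it, we represent a class in $F^{d-m+1}H^d$ by a closed algebraic $d$-form that is a sum of a self-dual and an anti-self-dual closed form. Such a form can have poles or branch only along characteristic hypersurfaces, and by the Ax--Lindemann theorem $Y$ has none that is algebraic. Next, Arthur's multiplicity formula provides the Hodge structure of an elliptic cusp form inside $H^d(Y,\VV)$. The Hodge conjecture transports Heegner cycles to the total space of the family, and Theorem \ref{thm:gap} shows that their Abel--Jacobi classes survive on every open subset of the base.

Several ideas are borrowed. The use of exactness of the graded de Rham complex comes from Green, Voisin and Nori; see \cite{Gre,Nor}. Our forms are analogous to the singular Siegel modular forms of Freitag and Resnikoff, and their weight lies on the boundary of Ma's vanishing range \cite{Ma}. The proof that Heegner cycles are non-trivial adapts an argument of Schoen \cite{Scn} and its extension in \cite{BDLP}. Like \cite{BL}, we rely on Arthur's classification \cite{Art}.

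Section \ref{sec:gap} proves Theorem \ref{thm:gap}. Section \ref{sec:forms} finds the Hodge structure of a cusp form in $H^d(Y,\VV)$, and Section \ref{sec:heegner} treats Heegner cycles. Theorems \ref{thm:hk} and \ref{thm:elliptic} are proved in Section \ref{sec:proof}, which is the only place where the Hodge conjecture is assumed.

\section{A result on the Hodge filtration}
\label{sec:gap}

In this section we prove Theorem \ref{thm:gap}, after four lemmas.

\textbf{Convention.} Cohomology with coefficients in a variation of Hodge structure carries Saito's mixed Hodge structure \cite{Sai}. We omit the extension of scalars to $\CC$ when we write a Hodge filtration.

Let $L$ be an even lattice of signature $(2,2d)$, $d\ge2$, containing two hyperbolic planes. Let $\DD$ be a connected component of its period domain, and let $\Or^+(L)$ be the stabilizer of $\DD$ in $\Or(L)$. Put $Y=\Gamma\backslash\DD$, where $\Gamma\subset\Or^+(L)$ is neat of finite index. We regard $L$ as a variation of Hodge structure of types $(1,-1)$, $(0,0)$, $(-1,1)$.

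Let $V\subset L_\QQ^{\otimes m(d+1)}$ be the irreducible representation of $\Or(L_\QQ)$ with Young diagram $(m^{d+1})$. Under $\SO(L_\CC)$ we have $V_\CC=V_+\oplus V_-$, with highest weights $(m,\dots,m,\pm m)$, and reflections exchange the two summands. The representation $V$ defines the variation $\VV$, with flat bundle $(\cV,\nabla)$.

We use the tube domain coordinates at a zero-dimensional cusp. Write $L_\CC=\CC e\oplus E\oplus\CC e'$, where $e,e'$ is a rational hyperbolic pair and $\dim E=2d$. Then $E$ is an abelian subalgebra of $\mathfrak{so}(L_\CC)$ that maps $\CC e\to E\to\CC e'$, and $x\mapsto\exp(x)e$ identifies an open subset of $E$ with $\DD$. Give $e,E,e'$ the degrees $1,0,-1$, and let $V_\CC=\bigoplus_{h=-m}^mV^h$ be the induced grading. In the trivialization of $\cV$ by $\exp(x)$, which is invariant under translations,
\[
 F^p\cV=\bigoplus_{h\ge p}V^h\otimes\mathcal O,\qquad \nabla=\mathrm d+\theta,
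\]
where $\theta:V^h\to E^\vee\otimes V^{h-1}$ is the action of $E$. So the $h$-th graded piece of the de Rham complex has fibre
\[
 C_h^\bullet=\bigl(\textstyle\bigwedge^\bullet E^\vee\otimes V^{h-\bullet},\ \theta\bigr).
\]
Let $K$ be the kernel of $\theta$ on $\bigwedge^dE^\vee\otimes V^m$. A section $\varphi$ of $\Omega^d\otimes F^m\cV$ is $\nabla$-closed if and only if it takes values in $K$ and $\mathrm d\varphi=0$. We call a closed holomorphic section of $\Omega^d\otimes F^m\cV$ on $\DD$ a \emph{singular form}.

\begin{lemma}
\label{lem:kostant}
\begin{enumerate}
\item The complex $C_h^\bullet$ is exact in degree $d-1$ if $h\ge d-m$, and in degree $d$ if $d-m<h<d+m$.
\item If $\xi\in E^\vee$ is not isotropic, then $\xi\wedge:K\to\bigwedge^{d+1}E^\vee\otimes V^m$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of the $C_h^\bullet$ computes the Lie algebra cohomology $H^*(E,V_\CC)$. We apply Kostant's theorem \cite{Kos} to $V_\pm$. Here $\rho=(d,\dots,1,0)$ and $\lambda+\rho=(m+d,\dots,m+1,\pm m)$, and the first coordinate of a weight in $C_h^\bullet$ is $-h$. For $p<d$ there is one Kostant representative $w$ of length $p$. It moves the entry $m+d-p$ to the first place, so the $p$-th cohomology lies in $C^\bullet_{p-m}$. There are two representatives of length $d$. They put $m$ and $-m$ in the first place, and contribute to $C^\bullet_{d-m}$ and $C^\bullet_{d+m}$. This proves (1).

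The second contribution is the part of $K$ coming from $V_\pm$. It is an irreducible $\SO(E)$-module, and its highest weight has the form $(m+1,\dots,m+1,\pm(m+1))$. Write $V^m=A_+\oplus A_-$ and $\bigwedge^dE^\vee=\Lambda_+\oplus\Lambda_-$, with highest weights $(m,\dots,m,\pm m)$ and $(1,\dots,1,\pm1)$. The highest weight of a constituent of $\bigwedge^dE^\vee\otimes A_\pm$ is that of $A_\pm$ plus a weight of $\bigwedge^dE^\vee$. Therefore
\[
 K\subset(\Lambda_+\otimes A_+)\oplus(\Lambda_-\otimes A_-).
\]
The spaces $\Lambda_\pm$ are the eigenspaces of the Hodge star. So if $\alpha\in\Lambda_\pm$ and $\xi\wedge\alpha=0$, then also $\iota_\xi\alpha=0$, and $(\xi,\xi)\alpha=\iota_\xi(\xi\wedge\alpha)+\xi\wedge\iota_\xi\alpha=0$. This proves (2).
\end{proof}

The cone of isotropic covectors is invariant under the automorphisms of $\DD$, so it is defined on $Y$.

\begin{lemma}
\label{lem:null}
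The conormal line of a prime divisor $D\subset Y$ at a general point is not isotropic.
\end{lemma}

\begin{proof}
Suppose that it is isotropic at all smooth points. Let $t$ be a local equation of $D$ at such a point, in tube domain coordinates. Let $v$ be the gradient of $t$ for the quadratic form on $E$. Then $(v,v)=tu$ with $u$ holomorphic. So $v$ is tangent to $D$, and on $D$
\[
 \partial_vv=\tfrac12\operatorname{grad}(v,v)=\tfrac12uv.
\]
The integral curves of $v$ in $D$ are thus pieces of straight lines.

By the Ax--Lindemann theorem \cite{KUY}, the Zariski closure in $Y$ of the image of such a piece is weakly special. It has positive dimension and lies in $D$. Since the adjoint group of $\SO(L_\QQ)$ is simple, a proper weakly special subvariety of positive dimension lies in a proper special subvariety. There are countably many of these, so $D$ is itself special, and hence totally geodesic.

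Identify the tangent space of $\DD$ at a point with $\CC^{2d}$, with its standard bilinear form. The tangent space $T'$ of a totally geodesic complex submanifold is closed under the triple product
\[
 \{x,y,z\}=(x,\ov y)z+(z,\ov y)x-(x,z)\ov y.
\]
If $T'$ is a hyperplane, the bilinear form does not vanish on it, so $\ov y\in T'$ for all $y\in T'$. Thus $T'$ is defined over $\RR$, and its normal is not isotropic. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:rigid}
Let $Z\to Y$ be \'etale with $Z$ connected, and let $\varphi$ be a closed algebraic section of $\Omega^d\otimes F^m\cV$ on $Z$. Then $Z\to Y$ factors through a finite \'etale cover $Y'=\Gamma'\backslash\DD$, and $\varphi$ is the pull-back of a $\Gamma'$-invariant singular form.
\end{lemma}

\begin{proof}
Regard $\varphi$ as a multivalued algebraic section on $Y$. Near a general point of a prime divisor $D\subset Y$, choose coordinates $(t,y)$ with $D=\{t=0\}$. Each branch of $\varphi$ has a Puiseux expansion $\sum_st^s\varphi_s(y)$ with coefficients in $K$. Let $s$ be the least exponent that occurs in a given class modulo $\ZZ$. The coefficient of $t^{s-1}$ in $\mathrm d\varphi=0$ gives
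\[
 s\,\mathrm dt\wedge\varphi_s=0\qquad\text{along }D.
\]
By Lemmas \ref{lem:null} and \ref{lem:kostant}(2), we get $s=0$. So all exponents are non-negative integers.

Let $Y'$ be the normalization of $Y$ in the subfield of $\CC(Z)$ generated over $\CC(Y)$ by the components of $\varphi$. We have shown that, in codimension one, $Y'\to Y$ is unramified and $\varphi$ is regular on $Y'$. By purity of the branch locus and normality, both statements hold everywhere.
\end{proof}

\begin{lemma}
\label{lem:top}
The space $F^{d+m}H^d(Y,\VV)$ is the space of $\Gamma$-invariant singular forms, and it injects into $H^d(U,\VV)$ for every dense open $U\subset Y$. Moreover $F^{d+m}H_c^d(Y,\VV)=0$.
\end{lemma}

\begin{proof}
Let $\ov Y$ be a smooth toroidal compactification with boundary $\partial$, and let $\ov\cV$ be the canonical extension. The Hodge filtrations on $H^*(Y,\VV)$ and $H^*_c(Y,\VV)$ are computed by $\Omega^\bullet(\log\partial)\otimes\ov\cV$ and by its twist by $\mathcal O(-\partial)$, and the spectral sequences degenerate at $E_1$ \cite{Sai,HZ}. The step $F^{d+m}$ of these complexes starts in degree $d$. Hence $F^{d+m}H^d(Y,\VV)$ is the space of closed sections of $\Omega^d(\log\partial)\otimes F^m\ov\cV$. By the Koecher principle \cite{Ma}, these are all the $\Gamma$-invariant singular forms. The same description by logarithmic forms holds on a good compactification of $U$, which gives the injectivity.

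In the same way, $F^{d+m}H^d_c(Y,\VV)$ consists of the singular forms that are cusp forms. The Fourier expansion $\sum_\xi a(\xi)e^{2\pi i\langle\xi,x\rangle}$ of a cusp form involves only $\xi$ with $(\xi,\xi)>0$. For a singular form, $a(\xi)\in K$ and $\xi\wedge a(\xi)=0$. So all coefficients vanish by Lemma \ref{lem:kostant}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We may assume that $Z$ is connected. Since $Z$ is affine, a class in $F^hH^i(Z,\VV)$ is represented by a closed algebraic section $\varphi$ of $\Omega^i\otimes F^{h-i}\cV$. Suppose that $C_h^\bullet$ is exact in degree $i$. Then there is a section $\psi$ of $\Omega^{i-1}\otimes F^{h-i+1}\cV$ on $Z$ such that $\varphi-\nabla\psi$ is a section of $\Omega^i\otimes F^{h+1-i}\cV$. We repeat this step using Lemma \ref{lem:kostant}(1).

For $i=d-1$ and $h=d-m$ we reach the zero form, which proves the first assertion. For $i=d$ and $h=d-m+1$ we reach a closed section of $\Omega^d\otimes F^m\cV$. By Lemma \ref{lem:rigid} it comes from a singular form on some $Y'$. By Lemma \ref{lem:top}, its class comes from $F^{d+m}H^d(Y',\VV)$. Hence $F^{d-m+1}H^d(Z,\VV)=F^{d+m}H^d(Z,\VV)$.
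\end{proof}

\section{Singular forms and elliptic cusp forms}
\label{sec:forms}

We show that singular forms exist in the two cases we need, and then identify the Hodge structures that they generate. Let $\II_{2,18}$ be the even unimodular lattice of signature $(2,18)$.

\begin{proposition}
\label{prop:existence}
There is a non-zero square-integrable singular form invariant under $\Gamma_0$ in each of the following cases.
\begin{enumerate}
\item $L=\II_{2,18}$, $d=9$, $m=5$, and $\Gamma_0=\Or^+(L)$.
\item $L=\II_{2,18}\oplus L_2$ with $L_2$ negative definite of rank two, $d=10$, $m=6$, and $\Gamma_0$ is a suitable congruence subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $\mathbf G=\SO(L_\QQ)$ is quasi-split at all finite places, and $\mathbf G(\RR)$ has discrete series. For such groups Ta\"ibi \cite{Tai} proved Arthur's multiplicity formula for the parameters $\psi$ with the infinitesimal character of a finite-dimensional representation. The local packets are those of Arthur \cite{Art} at the finite places and those of Adams--Johnson \cite{AJ} at the real place. We need only the case of a simple parameter $\psi=\pi\boxtimes\Sym^d$. Its centralizer is the centre of the dual group, so the formula imposes no sign condition: every member of the global packet occurs in the discrete spectrum, up to conjugating its local components by the orthogonal group.

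In case (1), let $\pi$ be the unitary cuspidal representation of $\GL_2$ attached to the cusp form of level one and weight $20$. Both $\pi$ and $\Sym^9$ are symplectic, so $\psi$ is orthogonal of dimension $20$ and has trivial determinant.

In case (2), let $\chi$ be a Hecke character of $\QQ(\sqrt{-\det L_2})$ that is trivial on the ideles of $\QQ$ and has archimedean component $(z/\ov z)^{11}$. Let $\pi$ be its automorphic induction. Both $\pi$ and $\Sym^{10}$ are orthogonal. So $\psi$ is orthogonal of dimension $22$, and its determinant is the discriminant character of $L$.

In both cases $\psi$ is a parameter for $\mathbf G$, and $\pi_\infty$ has infinitesimal character $\pm(m+d/2)$. So $\psi$ has infinitesimal character $(m+d,\dots,m+1,\pm m)$, which is that of $V_\pm$. Its Adams--Johnson packet consists of modules $A_{\mathfrak q}(\lambda)$ whose Levi subgroup is a real form of $\GL_{d+1}$. In $\SO(2,2d)$ this must be $\mathrm U(1,d)$. On the identity component, such a module is the sum of a holomorphic and an antiholomorphic module. The holomorphic one has lowest $\SO(2)\times\SO(2d)$-type
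\[
 (m+d;\ m+1,\dots,m+1,\pm(m+1)),
\]
and this type carries relative Lie algebra cohomology of bidegree $(d,0)$ with coefficients in $V_+$ or $V_-$ \cite{VZ}.

The packets at the finite places are non-empty. We therefore obtain a non-zero closed square-integrable $(d,0)$-form $\varphi$ on $\DD$, with values in $V_+$ or $V_-$, invariant under a congruence subgroup. Since its $\SO(2)$-weight is $m+d$, it takes values in $F^m\cV$. Being closed, it is holomorphic. This proves (2).

In case (1), $\psi$ is unramified at all finite places, so we may choose finite components that are spherical for $\SO(L\otimes\ZZ_p)$. The lattice $L$ is alone in its genus and $\Or(L)$ meets every component of $\Or(L_\RR)$. Hence we get $\varphi\ne0$ invariant under $\SO(L)\cap\Or^+(L)$. The reflection $\sigma$ in a $(-2)$-vector exchanges $V_+$ and $V_-$. So $\varphi+\sigma\varphi$ is non-zero and invariant under $\Or^+(L)$.
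\end{proof}

For $\nu\ge3$, let $C_\nu$ be the connected open modular curve of full level $\nu$, and let $\HH$ be the first cohomology of its universal elliptic curve. For $a\ge1$ put
\[
 P_{\nu,a}=\operatorname{Im}\bigl(H^1_c(C_\nu,\Sym^a\HH)\to H^1(C_\nu,\Sym^a\HH)\bigr).
\]
This Hodge structure has types $(a+1,0)$ and $(0,a+1)$, and the first piece is the space of cusp forms of weight $a+2$.

\begin{proposition}
\label{prop:boundary}
Let $\Gamma_0\subset\Or^+(L)$ be a congruence subgroup with a non-zero square-integrable invariant singular form. Let $\Gamma\subset\Gamma_0$ be a neat normal subgroup of finite index, and put $G=\Gamma_0/\Gamma$ and $a=d+2m-1$. Then $H^d(Y,\VV)^G$ contains a non-zero pure Hodge structure $N$ of weight $d$ that is a quotient of $P_{\nu,a}(m)$ for some $\nu$.
\end{proposition}

\begin{proof}
The space $H^d(Y,\VV)^G$ does not depend on $\Gamma$, so we may take $\Gamma$ to be a congruence subgroup. Let $j:Y\to Y^*$ be the Baily--Borel compactification and $i:\partial\to Y^*$ its boundary. By Zucker's conjecture \cite{Loo,SS}, the class of a closed square-integrable form comes from the intersection cohomology of $Y^*$, and so lies in $W_dH^d(Y,\VV)$. This Hodge structure is pure and polarizable. By Lemma \ref{lem:top}, there is an irreducible $N\subset W_dH^d(Y,\VV)^G$ with $F^{d+m}N\ne0$.

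Consider the exact sequence of mixed Hodge structures
\[
 H^d_c(Y,\VV)\longrightarrow H^d(Y,\VV)\longrightarrow H^d(\partial,i^*Rj_*\VV).
\]
Since $F^{d+m}H^d_c(Y,\VV)=0$, the structure $N$ injects into the last term. The strata of $\partial$ are points and congruence modular curves. By Burgos--Wildeshaus \cite{BW}, the weight-graded pieces of the cohomology sheaves of $i^*Rj_*\VV$ on a stratum are the variations attached to algebraic representations of the group of that stratum. They are thus of Tate type on the points, and sums of Tate twists of the $\Sym^b\HH$ on the curves.

It follows that $N$ is of Tate type, or is a Tate twist of a constituent of the parabolic cohomology of some $\Sym^b\HH$ on some $C_\nu$. As $N$ has a non-zero piece of type $(d+m,-m)$, the second case holds, with $b=a$ and twist $m$. Finally, $P_{\nu,a}$ is semisimple, so its constituents are quotients.
\end{proof}

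\section{A result on Heegner cycles}
\label{sec:heegner}

The main result of this section is Proposition \ref{prop:heegner}. Its proof uses the Hodge and Galois structures together.

For a finitely generated field $k\subset\CC$, let $\cR_k$ be the abelian category of rational mixed Hodge structures $H$ with a continuous action of $\Gal(\ov k/k)$ on $H\otimes\QQ_\ell$ for each prime $\ell$. Let $z$ be a homologically trivial cycle of codimension $c$ on a smooth $k$-variety $X$. The localization sequence for its support defines
\[
 \AJ(z)\in\Ext^1_{\cR_k}\bigl(\QQ,H^{2c-1}(X)(c)\bigr).
\]
This class depends only on the rational equivalence class of $z$. It is compatible with restriction to open subsets and with correspondences between smooth projective varieties; see \cite[Section 9]{Jan}.

Fix $\nu\ge3$ and $a=2r+\eps\ge1$ with $\eps\in\{0,1\}$, and write $C=C_\nu$ and $P=P_{\nu,a}$. Let $T$ be a point if $\eps=0$, and the elliptic curve $\CC/\ZZ[i]$ if $\eps=1$. Let $W$ be the Kuga--Sato variety that compactifies the $a$-th power of the universal elliptic curve over $C$. Scholl's projector, a combination of automorphisms of $W$ over the base, cuts out $P\subset H^{a+1}(W)$ from $H^*(W)$ and $\Sym^a\HH$ from the cohomology of the smooth fibres \cite{Sch}. Let $\Pi$ be its product with the projector of $T$ onto $H^\eps(T)$. We take $k$ to contain $\QQ(i,e^{2\pi i/\nu})$.

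\begin{proposition}
\label{prop:heegner}
Let $P\to M$ be a surjection in $\cR_k$ with $M\ne0$, and put $M'=H^\eps(T)\otimes M(r+1+\eps)$. There is a homologically trivial cycle $w=\Pi w$ of codimension $r+1+\eps$ on $T\times W$, defined over a finite extension of $k$, such that the image of $\AJ(w)$ in $\Ext^1(\QQ,M')$ is non-zero over every finitely generated extension.
\end{proposition}

\begin{proof}
\emph{Step 1: the cycles.} Over a point $z$ of the upper half plane, the first homology of the universal elliptic curve is $\ZZ+\ZZ z$. Up to a Tate twist, we identify $\Sym^a\HH$ with the polynomials in $z$ of degree at most $a$. For an integer $c>0$, let $y_c\in C$ be the image of $ci$, with fibre $E_c$. Let $\alpha,\beta\in H^1(T,\ZZ)$ be dual to $1,i$ when $\eps=1$, and put
\[
 u_c=(z^2+c^2)^r\,(\alpha\otimes c+\beta\otimes z)^\eps\in H^\eps(T)\otimes\Sym^a\HH_{y_c}.
\]
The first factor comes from the complex multiplication of $E_c$, and the second from the isogeny $c:T\to E_c$. So $u_c$ is an integral class represented by a cycle of codimension $r+\eps$ on $T\times E_c^a$. Push this cycle to $T\times W$ and apply $\Pi$ to get $w_c$. It is homologically trivial, since the image of $\Pi$ lies in odd degree.

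As $C$ is affine, the sequence
\[
 0\to H^1(C,\Sym^a\HH)\to H^1(C\setminus y_c,\Sym^a\HH)\to\Sym^a\HH_{y_c}(-1)\to0
\]
is exact, also with integral coefficients. By the Manin--Drinfeld argument, a polynomial in a Hecke operator retracts the first term onto $P$ in $\cR_k$. Tensor the sequence with $H^\eps(T)(r+1+\eps)$, pull back along $u_c$, and push out to $M'$. The result is an extension
\begin{equation}
\label{eq:extension}
 0\longrightarrow M'\longrightarrow M_c\longrightarrow\QQ\longrightarrow0
\end{equation}
that represents the image of $\AJ(w_c)$. It has a Galois-stable integral structure, an extension of $\ZZ$ by a lattice $\Lambda\subset M'$ that does not depend on $c$. By Poincar\'e duality, the vertical path from $i\infty$ to $ci$ with coefficient $u_c$ gives an integral lift $e_c\in M_c$ of $1$.

Fix two primes $q_1,q_2\equiv3\pmod4$ not dividing $\nu$, and let $c$ be prime to $q_1q_2$. Suppose that, for each such $c$, the extension \eqref{eq:extension} splits over a finitely generated field. Let $s_c\in M_c$ be the image of $1$ under the splitting, and put $x_c=e_c-s_c\in M'$.

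\emph{Step 2: the $x_c$ have bounded denominators.} The Galois action on $M_c$ is defined over a number field $k_c$ that contains the ring class field $H_c$ of $\QQ(i)$ of conductor $c$, with $[k_c:H_c]$ bounded independently of $c$. Indeed, it suffices that $k_c$ contains $k\cap\ov\QQ$ and fields of definition of $y_c$ and $u_c$.

The element $s_c$ is fixed by an open normal subgroup of $\Gal(\ov\QQ/k_c)$. Since $M'$ has weight $-1$, this subgroup has no invariants in $M'\otimes\QQ_\ell$. Hence $s_c$ is fixed by the whole group, and so is the class of $x_c$ in $M'/\Lambda$.

The prime $q_j$ is inert in $\QQ(i)$ and splits completely in $H_c/\QQ(i)$. So its residue degrees in $k_c$ are bounded. The variety $T\times W$ has good reduction at $q_j$. It follows that a fixed power $\Phi_j$ of a Frobenius element at $q_j$ fixes the prime-to-$q_j$ part of the class of $x_c$. By \cite{Del}, $\Phi_j$ is annihilated on all $M'\otimes\QQ_\ell$ with $\ell\ne q_j$ by a single polynomial $R_j$ with integer coefficients and $R_j(1)\ne0$. Therefore
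\begin{equation}
\label{eq:denominator}
 R_1(1)R_2(1)\,x_c\in\Lambda.
\end{equation}

\emph{Step 3: the $x_c$ are small and non-zero.} A cusp form $f$ of weight $a+2$ defines a linear form on $H^1(C\setminus y_c,\Sym^a\HH)$. It sends a path $\gamma$ with coefficient $u$ to $\int_\gamma f(z)u(z)\,\mathrm dz$, and it vanishes on $F^1$ and on the kernel of the Hecke retraction. Let $S$ be the space of those $f$ whose linear form on $P$ factors through $M$. For $f\in S$ and $\eta\in H_\eps(T,\CC)$ we obtain a linear form $\eta\otimes f$ on $M_c$. It kills the Hodge class $s_c$, so
\begin{equation}
\label{eq:period}
 \langle\eta\otimes f,x_c\rangle=\int_{i\infty}^{ci}f(z)\,\langle\eta,u_c(z)\rangle\,\mathrm dz.
\end{equation}
Since $M$ has only the types $(a+1,0)$ and $(0,a+1)$, we have $S\ne0$, and these linear forms separate the points of $M'\otimes\RR$.

Cusp forms decay exponentially, so \eqref{eq:period} tends to zero as $c\to\infty$. Hence $x_c\to0$, and \eqref{eq:denominator} gives $x_c=0$ for large $c$. On the other hand, for $f\ne0$ we have $f(iy)\sim Ae^{-By}$ with $A\ne0$ and $B>0$. For a suitable $\eta$, the integral \eqref{eq:period} is a non-zero multiple of $\int_c^\infty f(iy)(y^2-c^2)^r\,\mathrm dy$, which does not vanish for large $c$. This contradiction shows that some $w_c$ has the required property.
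\end{proof}

\section{Proof of the failure of the Franchetta property}
\label{sec:proof}

We combine the previous sections in a general statement, and then apply it to the two kinds of families.

\begin{theorem}
\label{thm:general}
Assume the Hodge conjecture. Let $\Gamma_0$, $\Gamma$ and $G$ be as in Proposition \ref{prop:boundary}, and suppose that $m>d/2$. Let $B\subset Y$ be a $G$-stable dense open subset. Let $\pi:X\to B$ be a $G$-equivariant smooth projective family such that $\VV$ is a $G$-equivariant direct summand of $R^{2j}\pi_*\QQ(j)$. Put $p=\lfloor d/2\rfloor+1$. Then there is a $G$-invariant homologically trivial class in $\CH^{p+j}(X)$ that is non-zero on a very general fibre.
\end{theorem}

\begin{proof}
Take $N$, $\nu$ and $a=d+2m-1$ from Proposition \ref{prop:boundary}, and use the notation of Section \ref{sec:heegner}. Then $2p=d+1+\eps$ and $r+1+\eps=p+m$. The assumption on $m$ gives
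\begin{equation}
\label{eq:range}
 d-m<p-\eps\le p<d+m.
\end{equation}
Let $\ov X$ be a $G$-equivariant smooth projective compactification of $X$. The cycle will be constructed on $\ov X$, so we are free to shrink $B$.

\emph{Step 1: construction of the cycle.} By the Hodge conjecture, the projector of $R^*\pi_*\QQ$ onto $\VV(-j)$ is algebraic on the fibres. After spreading out, averaging and shrinking $B$, it is induced by a $G$-invariant relative correspondence $\mathsf e$. An endomorphism of $R\pi_*\QQ$ that vanishes on the cohomology sheaves is nilpotent. So, replacing $\mathsf e$ by a polynomial in $\mathsf e$, we may assume that it is idempotent on $R\pi_*\QQ$. For every smooth $B'\to B$, it then cuts out $H^i(B',\VV)$ as a direct summand of $H^{i+2j}(X_{B'})(j)$. This summand is an object of $\cR_k$ for any field of definition $k$.

The lowest weight part of $H^{d+2j}(X)$ is a quotient of $H^{d+2j}(\ov X)$. By semisimplicity, the composite
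\[
 H^{a+1}(W)(m)\longrightarrow P(m)\longrightarrow N\longrightarrow H^d(B,\VV)\subset H^{d+2j}(X)(j)
\]
lifts to a morphism of Hodge structures with values in $H^{d+2j}(\ov X)(j)^G$. By the Hodge conjecture, this lift is induced by a $G$-invariant cycle $\Theta$ on $W\times\ov X$.

The structure $N$ has only the types $(d+m,-m)$ and $(-m,d+m)$. By Lemma \ref{lem:top} it injects into $H^d(U,\VV)$ for every dense open $U\subset B$. Choose a finitely generated field $k$ over which all the data are defined. Then $P(m)\to N$ is a surjection in $\cR_k$. Let $w$ be the cycle given by Proposition \ref{prop:heegner} for $M=N(-m)$, and put
\[
 z=(\mathrm{id}_T\times\Theta)_*w\in\CH^{p+j}(T\times\ov X).
\]
This class is $G$-invariant and homologically trivial. Put $N'=H^\eps(T)\otimes N$, and let $\delta\in\Ext^1(\QQ,N'(p))$ be the image of $\AJ(w)$. It is non-zero over every finitely generated field.

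\emph{Step 2: the cycle is not vertical.} Suppose that $z$ vanishes over a dense open subset $B'\subset T\times B$. After shrinking $B'$ and enlarging $k$, we construct a quotient $H$ of $H^{2p-1}(B',\VV)$ in $\cR_k$ such that
\begin{equation}
\label{eq:H}
 \Gr_F^pH=0,\qquad\text{and the natural map }\iota:N'\to H\text{ is injective}.
\end{equation}

If $d$ is odd, then $T$ is a point. Take $B'$ affine and $H=H^d(B',\VV)$. Then \eqref{eq:H} follows from Theorem \ref{thm:gap} and \eqref{eq:range}.

If $d$ is even, then $T$ is a curve. We may take $B'=(T\times U)\setminus Z$, where $U\subset B$ is affine and $Z$ is finite and \'etale over $U$. Let $H$ be the cokernel of $H^{d+1}(U,\VV)\to H^{d+1}(B',\VV)$. The Gysin sequence and the K\"unneth formula give an exact sequence
\begin{multline*}
 H^{d-1}(Z,\VV)(-1)\longrightarrow
 \bigl(H^1(T)\otimes H^d(U,\VV)\bigr)\oplus H^{d-1}(U,\VV)(-1)\\
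 \longrightarrow H\longrightarrow H^d(Z,\VV)(-1).
\end{multline*}
Theorem \ref{thm:gap} for $U$ and $Z$, together with \eqref{eq:range}, gives $\Gr_F^pH=0$. The same theorem shows that $F^{d-m+1}$ vanishes on the first term. Every non-zero Hodge substructure of $N'$ has $F^{d+m}\ne0$, so $\iota$ is injective. This proves \eqref{eq:H}.

By \eqref{eq:H} we have $\Hom(\QQ,(H/\iota N')(p))=0$. Hence
\[
 \iota_*:\Ext^1_{\cR_k}(\QQ,N'(p))\longrightarrow\Ext^1_{\cR_k}(\QQ,H(p))
\]
is injective. By functoriality, $\iota_*\delta$ is the image of $\AJ(z|_{X_{B'}})$. The latter vanishes once $k$ is large enough to define the rational equivalence. So $\delta=0$, a contradiction.

\emph{Step 3: conclusion.} A cycle that vanishes on all fibres of a family vanishes over a dense open subset of the base, and the locus where it vanishes is a countable union of closed subsets \cite[Sections 1.1.2 and 3.1]{Voi}. By Step 2, there is thus a point $t\in T(\CC)$ such that $z|_{\{t\}\times X}$ is non-zero on a very general fibre of $\pi$. This is the required class.
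\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
The classes of the section and of a fibre span a hyperbolic plane with orthogonal complement $L=\II_{2,18}$. Let $\Gamma_0=\Or^+(L)$, and choose a neat normal subgroup $\Gamma$ of finite index. Let $B\subset Y$ be the complement of the divisors defined by $(-2)$-vectors. By the Torelli theorem \cite{Dol}, $\cF_{\mathrm{ell}}=[B/G]$. So $G$-invariant classes on a family over $B$ descend to the family over $\cF_{\mathrm{ell}}$.

Take $d=9$ and $m=5$, so that $p=5$. Since $V\subset L_\QQ^{\otimes50}$, Theorem \ref{thm:general} applies to the $50$-th relative power with $j=50$, by Proposition \ref{prop:existence}(1). This gives the first assertion.

By \cite{GS}, the cohomology of $S^{[n]}$ contains $\bigotimes_i\Sym^{n_i}H^*(S)$ as a summand whenever $\sum_iin_i=n$, compatibly with families and up to Tate twists. For $n\ge275$, take $n_2=\dots=n_{10}=5$ and $n_1=n-270\ge5$. This summand contains $(\Sym^5L_\QQ)^{\otimes10}$, which contains $V$ by Young's rule. So Theorem \ref{thm:general} applies to $\cS^{[n]}$ as well.
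\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hk}]
The primitive lattice of a polarized variety $X_0$ of $\mathrm{K3}^{[n]}$-type has the form $L=\II_{2,18}\oplus L_2$, with $L_2$ negative definite of rank two \cite{GHS}. Take $d=10$, $m=6$, and a group $\Gamma_0$ as in Proposition \ref{prop:existence}(2). Let $\Gamma\subset\Gamma_0$ be a neat normal subgroup of finite index contained in the monodromy group of $\cF$. By the Torelli theorem \cite{Mar2}, the corresponding level cover $\cF'$ is a dense open subset of $Y$. Since $V\subset L_\QQ^{\otimes66}$, we may apply Theorem \ref{thm:general} to the $66$-th relative power. No equivariance is required here: its proof applies verbatim when the action of $G$ is forgotten. This proves (1).

For (2), recall that a subgroup of finite index of the monodromy group acts on $H^*(X_0,\QQ)$ through the algebraic representation of $\SO(H^2(X_0,\QQ))$ defined by the Looijenga--Lunts--Verbitsky algebra. This representation also determines the Hodge structure from that of $H^2$ \cite{Mar1,Mar2,GKLR}. After shrinking $\Gamma$, it suffices to show that $V$ occurs in $H^*(X_0,\QQ)$ as a representation of $\SO(L_\QQ)$.

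This can be checked over $\CC$, after deforming $X_0$ to a Hilbert scheme $S^{[n]}$. The group $\SO(L_\CC)$ is then conjugate to $\SO(H^2(S,\CC))$, which acts in the natural way on the summands $\bigotimes_i\Sym^{n_i}H^*(S)$. For $n\ge396$, take $n_2=\dots=n_{11}=6$ and $n_1=n-390\ge6$. This summand contains $(\Sym^6H^2(S,\CC))^{\otimes11}$, and hence $V_\CC$. Theorem \ref{thm:general} now applies to $\cX\to\cF'$ in the same way.
\end{proof}

\end{document}
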